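\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title{Perfect matchings and non-orientable Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

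\begin{document}

\begin{abstract}
We prove that the smooth knot type, the Thurston--Bennequin number and the rotation number of a Legendrian knot do not determine whether it has a non-orientable exact Lagrangian filling. For each $g\ge2$ we construct two smoothly isotopic Legendrian knots with $\tb=2g-1$ and rotation number zero, exactly one of which has such a filling. The obstruction applies to all exact fillings, decomposable or not. It comes from dividing the ungraded augmentation scheme into three pieces, indexed by the perfect matchings of four parallel strands, and from the singularities of the scheme along the piece whose matching has a crossing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An orientable exact Lagrangian filling puts strong restrictions on a Legendrian knot in standard contact three-space. Chantraine \cite{Cha} showed that the rotation number vanishes and that $\tb=2g_4-1$, where $g_4$ is the slice genus. Hayden and Sabloff \cite{HS} conjectured a description of the knot types that have a representative with such a filling.

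Non-orientable fillings were studied by Capovilla-Searle and Traynor \cite{CT}, by Atiponrat \cite{At}, and systematically by Chen, Crider-Phillips, Reinoso, Sabloff and Yao \cite{CCRSY}. Two general obstructions are recorded in \cite{CCRSY}. Any exact filling forces the existence of a normal ruling, and a decomposable non-orientable filling forces the ungraded and the oriented ruling polynomials to differ. As that paper points out, neither condition depends on the choice of a representative with maximal $\tb$. The reason is Rutherford's theorem \cite{Ru} that the two polynomials are coefficients of the Kauffman and HOMFLY-PT polynomials. A third obstruction, coming from the clasps of a ruling \cite{At,CCRSY}, was established there for decomposable fillings.

This leaves the question of whether fillability itself depends on the representative. For fillings of Maslov class zero it does, as the graded invariants of Chekanov's $5_2$ knots show. A non-orientable filling carries no grading, however, so that argument is not available. We answer the question for non-orientable fillings. To our knowledge, no pair of knots as in the next theorem was known, even for decomposable fillings.

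\begin{bigtheorem}[Theorem~\ref{thm:main}]
For every $g\ge2$ there are smoothly isotopic Legendrian knots $K^+$ and $K^-$, both with $\tb=2g-1$ and rotation number zero, such that $K^+$ has a non-orientable exact Lagrangian filling and $K^-$ has none.
\end{bigtheorem}

The starting point is the treatment of Legendrian graphs by An, Bae and K\'alm\'an \cite{ABK}. They resolve a vertex according to the perfect matchings of its edges, and obtain the ruling polynomial as a sum over these matchings. At a four-valent vertex there are three terms. We make four parallel strands of a link play the role of the vertex, and we divide the augmentations, rather than the rulings, among the three matchings. A smooth isotopy can permute the strands, and hence the matchings, in any way. The Legendrian link remembers which matching is the crossing one, $\{13|24\}$, because the singularities of the augmentation scheme lie over it.

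To state the result, let $L_w$ be the four-copy of a twice stabilized unknot, with its components oriented according to a word $w\in\{+,-\}^4$. By a \emph{banded sum} of $L_w$ we mean a knot obtained by attaching stabilized Legendrian bands, see Definition~\ref{def:banded}.

\begin{bigtheorem}[Theorem~\ref{thm:criterion}]
A banded sum of $L_w$ has a non-orientable exact Lagrangian filling if and only if the signs in $w$ do not alternate.
\end{bigtheorem}

Theorem~A follows by choosing bands for $L_{++--}$ and $L_{+-+-}$ that give the same smooth knot. Both $K^+$ and $K^-$ have orientable fillings, so we do not settle the corresponding question for orientable fillings, or the conjecture of \cite{HS}.

Several ingredients have precedents. That the order of parallel Legendrian copies can be rigid was discovered by Mishachev \cite{Mi}, and is studied for cable links in \cite{DET}. Rulings of satellites with stabilized companions are described by Ng and Rutherford \cite{NR}. The matching attached to a triangular differential is Barannikov's \cite{Ba}. Gao and Rutherford \cite{GR} used the torus of local systems on a filling to show that certain augmentations are not fillable; see also \cite{Et}.

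The paper has four more sections. Section~2 recalls augmentation schemes and derives an obstruction to non-orientable fillings. Section~3 computes the augmentation scheme of a banded sum in terms of the three matchings. Section~4 contains the proofs of Theorems~A and~B. One topological statement used there, on the Legendrian realization of bands, is proved in Section~5.

\section{Augmentation schemes and fillings}

We work in $(\R^3,\ker(dz-y\,dx))$ and over an algebraic closure $\kk$ of $\mathbb F_2$. No gradings are used. A point of a scheme means a $\kk$-point, and $T_xX$ is the Zariski tangent space.

\subsection{Augmentation schemes}

Let $\Lambda$ be an oriented Legendrian link with at least one base point on each component. Its Chekanov--Eliashberg DGA has generators $a_1,\dots,a_N$ for the Reeb chords, and invertible central generators $s_1,\dots,s_l$ for the base points \cite{Che,ENS}.

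\begin{definition}
The \emph{augmentation scheme} of $\Lambda$ is
\[
X(\Lambda)=\operatorname{Spec}\ \kk[s_1^{\pm1},\dots,s_l^{\pm1},a_1,\dots,a_N]\big/(\partial a_1,\dots,\partial a_N),
\]
where all variables commute. The \emph{monodromy} of a component is the product of the variables $s_j$ of its base points. For a knot we denote the monodromy by $t$.
\end{definition}

The points of $X(\Lambda)$ are the ungraded augmentations. Reversing the orientation of a component inverts its monodromy and changes nothing else.

We call two such schemes \emph{stably isomorphic} if they become isomorphic, compatibly with the monodromies, after taking products with schemes of the form $\A^i\times\G^j$. The stable isomorphism class of $X(\Lambda)$ depends only on the Legendrian isotopy class of $\Lambda$. Indeed, an isotopy induces a stable tame isomorphism of DGAs \cite{Che,ENS}, and a stabilization $\partial e=f$ multiplies the scheme by $\A^1$. Moving a base point across a crossing rescales one generator, and adjacent base points enter the differential only through their product \cite{NR}.

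For a point $\epsilon\in X(\Lambda)$, let $h(\epsilon)$ be the total dimension of the linearized contact homology.

\begin{lemma}\label{lem:tangent-h}
Let $K$ be a Legendrian knot with one base point. If $h(\epsilon)=h(\epsilon')$, then the dimensions of $T_\epsilon X(K)$ and $T_{\epsilon'}X(K)$ differ by at most one.
\end{lemma}

\begin{proof}
The linearized differential $\partial^\epsilon$ is the Jacobian matrix at $\epsilon$ of the polynomials $\partial a_i$ with respect to the variables $a_j$. Since $h(\epsilon)=N-2\rank\partial^\epsilon$, the ranks of $\partial^\epsilon$ and $\partial^{\epsilon'}$ agree. The full Jacobian has one more column, for $t$. Hence both tangent spaces have dimension $N-\rank\partial^\epsilon$ or $N+1-\rank\partial^\epsilon$.
\end{proof}

\subsection{Exact fillings}

A \emph{filling} of $\Lambda$ is a properly embedded exact Lagrangian surface $F$ in the symplectization of $\R^3$ that has no negative end and is cylindrical over $\Lambda$ at the positive end, where the primitive of the Liouville form is required to be constant. It need not be orientable. By Gromov's theorem $F$ has no closed components, so a filling of a knot is connected.

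We use two standard constructions \cite{BST,EHK}; see \cite[Section~2]{CCRSY} for the non-orientable setting. First, a split union of standard unknots is filled by disks. Second, suppose that $\Lambda'$ is obtained from $\Lambda$, up to Legendrian isotopy, by a \emph{pinch}, which replaces two adjacent horizontal strands of a front by a right and a left cusp. Then there is an exact cobordism from $\Lambda'$ to $\Lambda$ with one $1$-handle.

We also need the Seidel isomorphism with local coefficients, in the following form.

\begin{theorem}[\cite{Ek,DR,EHK,CDGG}]\label{thm:seidel}
Let $F$ be a filling of a Legendrian knot $K$ with one base point, and let $\bT=\Hom(H_1(F;\Z),\kk^\times)$. There is a morphism $\bT\to X(K)$, $\chi\mapsto\epsilon_\chi$, such that
\begin{enumerate}
\item $t(\epsilon_\chi)=\chi([\partial F])$;
\item $h(\epsilon_\chi)=\dim H_*(F;\kk)$ for every $\chi$.
\end{enumerate}
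\end{theorem}

\begin{remark}
The morphism is the augmentation with values in $\mathbb F_2[H_1(F)]$ constructed in \cite{EHK}. For trivial $\chi$, part (2) is due to Ekholm \cite{Ek} and Dimitroglou Rizell \cite{DR}. In the version with twisted coefficients \cite{CDGG} the same holomorphic disks are weighted by holonomy. The right-hand side then has coefficients in $\chi^{-1}\otimes\chi$, which is trivial. Since we work in characteristic two and without gradings, no hypothesis on orientability or on the Maslov class is needed.
\end{remark}

\begin{corollary}\label{cor:obstruction}
Suppose that $K$ has a non-orientable filling. Then there are an irreducible variety $\bT$ and a morphism $\chi\mapsto\epsilon_\chi$ from $\bT$ to $X(K)$ such that
\begin{enumerate}
\item the function $t(\epsilon_\chi)$ takes the value $1$ and is not constant;
\item the dimensions of any two of the spaces $T_{\epsilon_\chi}X(K)$ differ by at most one.
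\end{enumerate}
\end{corollary}

\begin{proof}
The group $H_1(F;\Z)$ is free abelian, so the variety $\bT$ of Theorem~\ref{thm:seidel} is a torus. On a non-orientable surface with one boundary component, $[\partial F]$ is twice the sum of the crosscap generators. In particular it is not zero, so $\chi\mapsto\chi([\partial F])$ is a non-trivial character of $\bT$. This gives (1). Part (2) follows from Theorem~\ref{thm:seidel} and Lemma~\ref{lem:tangent-h}.
\end{proof}

\section{Matchings on four parallel strands}

\subsection{The four-copy of a stabilized unknot}

Let $U$ be the Legendrian unknot whose Lagrangian projection is a chain of four lobes, joined at three crossings $a_1,a_2,a_3$, where at each crossing the two bounded quadrants are the positive ones. It has $\tb=-3$ and rotation number zero. Put the base point on the boundary of an inner lobe. All negative quadrants lie in the unbounded region, and each inner lobe has two positive corners. Therefore only the two outer lobes contribute to the differential:
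\[
\partial a_1=\partial a_3=1,\qquad \partial a_2=0 .
\]

Let $L$ consist of four copies of $U$, shifted slightly in the Reeb direction and numbered from top to bottom. For $w=(w_1,\dots,w_4)\in\{+,-\}^4$, let $L_w$ be $L$ with the $i$-th copy oriented as $w_iU$. We identify the signs with $\pm1$.

The DGA of a multiple copy is computed in \cite[Proposition~4.14]{NRSSZ}. Its generators are arranged in $4\times4$ matrices: a full matrix $A_j$ for each chord $a_j$, a strictly upper triangular matrix $d$, and an invertible upper triangular matrix $T$. (In the notation of that paper, $d=Y$ and $T=\Delta X$.) The diagonal entry $T_{ii}$ is the monodromy of the $i$-th copy, oriented as $U$. In characteristic two the formulas for the differential say that $X(L)$ is defined by
\begin{equation}\label{eq:copy}
d^2=0,\qquad dT=Td,\qquad dA_j+A_jd=(\partial a_j)I\quad(j=1,2,3).
\end{equation}

\begin{definition}
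Let $Y$ be the scheme of pairs $(d,T)$ of $4\times4$ matrices such that $d$ is strictly upper triangular, $T$ is invertible and upper triangular, the equations $d^2=0$ and $dT=Td$ hold, and the open condition $\rank d\ge2$ is satisfied.
\end{definition}

At a point of $Y$ the rank of $d$ is exactly two, that is, $d$ is acyclic.

\begin{lemma}\label{lem:bundle}
The projection $X(L)\to Y$ is Zariski locally isomorphic to $Y\times\A^{24}\to Y$.
\end{lemma}

\begin{proof}
The equation $dA_1+A_1d=I$ forces $d$ to be acyclic, so the projection lands in $Y$. At a point of $Y$, choose vectors $v_1,v_2$ that span a complement of $\ker d$. Then $v_1,v_2,dv_1,dv_2$ form a basis over a neighborhood of the point, and in this basis $d$ is a constant matrix with two Jordan blocks of size two. The last three equations in \eqref{eq:copy} become solvable linear equations with constant coefficients. The solutions of each form a coset of the centralizer of $d$, which has dimension eight.
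\end{proof}

\subsection{The three matchings}

The equation $d^2=0$ reads
\begin{equation}\label{eq:square}
d_{12}d_{23}=0,\qquad d_{23}d_{34}=0,\qquad d_{12}d_{24}+d_{13}d_{34}=0 .
\end{equation}
We divide the points of $Y$ into three sets, labelled by the perfect matchings of the four strands:
\[
Y_{12|34}=\{d_{12}\ne0\},\qquad Y_{14|23}=\{d_{23}\neq0\},\qquad Y_{13|24}=\{d_{12}=d_{23}=0\}.
\]
They are disjoint by \eqref{eq:square}. The first two are open, and the third, which belongs to the crossing matching, is closed.

\begin{lemma}\label{lem:diagonal}
If $(d,T)\in Y_\phi$ and $\phi$ matches $i$ with $j$, then $T_{ii}=T_{jj}$. Moreover, on $Y_{13|24}$ we have
\[
d=\begin{pmatrix}0&R\\0&0\end{pmatrix},
\]
where the $2\times 2$ block $R$ is invertible and upper triangular.
\end{lemma}

\begin{proof}
Suppose first that $d_{23}=0$. Then $\rank d=2$ means that $(d_{12},d_{13})\ne0$ and $(d_{24},d_{34})\ne0$. If $d_{12}\ne0$, the last equation in \eqref{eq:square} gives $d_{34}\ne0$. The $(1,2)$ and $(3,4)$ entries of $dT=Td$ then give $T_{11}=T_{22}$ and $T_{33}=T_{44}$. If $d_{12}=0$, then $d_{13}\ne0$, hence $d_{34}=0$ and $d_{24}\ne0$. So $d$ has the stated form, and the $(1,3)$ and $(2,4)$ entries give $T_{11}=T_{33}$ and $T_{22}=T_{44}$.

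Now suppose that $d_{23}\ne0$. Then $d_{12}=d_{34}=0$, so $d$ has the same block form, with $R$ invertible but not triangular. The $(2,3)$ entry of $dT=Td$ gives $T_{22}=T_{33}$. Since $R$ intertwines the two diagonal blocks of $T$, their determinants agree, and so $T_{11}=T_{44}$.
\end{proof}

The next computation is what distinguishes the crossing matching from the other two.

\begin{lemma}\label{lem:jump}
Let $y=(d,T)\in Y_{13|24}$, and put $\lambda=T_{11}$ and $\mu=T_{22}$. Then
\[
\dim T_yY=\begin{cases}10&\text{if }\lambda\ne\mu,\\ 12&\text{if }\lambda=\mu.\end{cases}
\]
\end{lemma}

\begin{proof}
Conjugation by an invertible upper triangular matrix is an automorphism of $Y$ that preserves the diagonal of $T$. By Lemma~\ref{lem:diagonal} we may therefore assume that $R=I$. In $2\times2$ blocks,
\[
d=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad
T=\begin{pmatrix}S&M\\0&S\end{pmatrix},\qquad
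S=\begin{pmatrix}\lambda&*\\0&\mu\end{pmatrix}.
\]
Write a first-order deformation as
\[
\dot d=\begin{pmatrix}N_1&B\\0&N_2\end{pmatrix},\qquad
\dot T=\begin{pmatrix}S_1&M_1\\0&S_2\end{pmatrix}.
\]
Here $N_1,N_2$ are strictly upper triangular, $S_1,S_2$ are upper triangular, and $B,M_1$ are arbitrary. The linearization of $d^2=0$ says that $N_1=N_2$. Let $\nu$ be the upper right entry of $N_1$. The linearization of $dT=Td$ says that
\[
N_1S+SN_1=0,\qquad S_1+S_2=N_1M+MN_1+BS+SB .
\]
The first equation is $\nu(\lambda+\mu)=0$. The lower left entry of the second is $B_{21}(\lambda+\mu)=0$, and its other three entries determine $S_2$. So the tangent space is described by the $1+4+3+4=12$ parameters $\nu,B,S_1,M_1$, subject to
\[
\nu(\lambda+\mu)=0,\qquad B_{21}(\lambda+\mu)=0 .\qedhere
\]
\end{proof}

\subsection{Banded sums}

A front is \emph{simple} if all of its right cusps have the same $x$-coordinate. For a simple front, the DGA is generated by the crossings and the right cusps. The differential counts embedded disks that extend to the left from a generator, have convex corners at crossings, and end at a left cusp. Each right cusp $c$ contributes one more term to $\partial c$. This term is $1$, or $s^{\pm1}$ if there is a base point $s$ at the cusp, and the exponent depends on whether the cusp is oriented upward or downward \cite{Ng,ENS}.

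Consider two consecutive right cusps of a simple front, one oriented upward and one downward. Call the four strands that enter them $p_1,p_2,q_1,q_2$, from top to bottom. We define a tangle $Z$ that replaces the two cusps. From left to right it consists of two left cusps, three crossings and four right cusps. The table lists the strands, from top to bottom, after each step.
\[
\begin{array}{l|l}
\text{left cusps }(u_1,v_1)\text{ and }(u_2,v_2)& p_1\ p_2\ u_1\ v_1\ u_2\ v_2\ q_1\ q_2\\
\text{crossing }e\text{ of }v_1,u_2& p_1\ p_2\ u_1\ u_2\ v_1\ v_2\ q_1\ q_2\\
\text{crossing }f\text{ of }p_2,u_1& p_1\ u_1\ p_2\ u_2\ v_1\ v_2\ q_1\ q_2\\
\text{crossing }a\text{ of }v_2,q_1& p_1\ u_1\ p_2\ u_2\ v_1\ q_1\ v_2\ q_2
\end{array}
\]
Finally, right cusps $c_1,c_2,c_3,c_4$ join the pairs $(p_1,u_1)$, $(p_2,u_2)$, $(v_1,q_1)$ and $(v_2,q_2)$.

Thus $Z$ is the two-copy of an arc with three cusps, shaped like the numeral $3$. It joins $p_i$ to $q_i$, and this respects the orientations. We draw $Z$ in a thin horizontal strip and prolong the other right cusps, so that the front remains simple.

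\begin{definition}\label{def:banded}
Take a simple front of an oriented Legendrian link $\Lambda$, choose $m$ disjoint pairs of right cusps as above, and replace each pair by $Z$. If the result is a knot, we call it a \emph{banded sum} of $\Lambda$ with $m$ bands.
\end{definition}

\begin{proposition}\label{prop:model}
Let $K$ be a banded sum of $L_w$, with one base point. There are a morphism $\pi\colon X(K)\to Y$ and an integer $\kappa$ such that, for all $\epsilon\in X(K)$ and with $\pi(\epsilon)=(d,T)$,
\begin{enumerate}
\item $t(\epsilon)=T_{11}^{w_1}T_{22}^{w_2}T_{33}^{w_3}T_{44}^{w_4}$;
\item $\dim T_\epsilon X(K)=\dim T_{\pi(\epsilon)}Y+\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the simple front of $L_w$ and let $D'$ be the resulting front of $K$. Put the base points of $D$ at the $2m$ chosen cusps. Every component receives one, because $K$ is connected. Put the base points of $D'$ at the cusp $c_4$ of each copy of $Z$.

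Fix one pair of cusps $c,c'$ of $D$. Let $P$ be the sum of the words of the disks that extend to the left from the gap between $p_1$ and $p_2$, and define $Q$ in the same way for $q_1$ and $q_2$. These are polynomials in the crossings of $D$. The two cusps have opposite orientations, so for some $\eta=\pm1$ we have
\[
\partial c=s^{\eta}+P,\qquad \partial c'=(s')^{-\eta}+Q .
\]
In $D'$, the cusp $c_4$ is oriented like $c'$. Following the disks through the table gives $\partial e=\partial f=\partial a=0$ and
\[
\partial c_1=1+Pf,\qquad \partial c_2=1+fe,\qquad \partial c_3=1+ea,\qquad \partial c_4=(s'')^{-\eta}+aQ .
\]
The generators outside the copies of $Z$ have the same differentials in $D$ and $D'$. No right cusp occurs in any differential.

For $D$, the two equations say that $P$ and $Q$ are invertible, and they determine $s$ and $s'$, with $ss'=(P/Q)^\eta$. For $D'$, the four equations also say that $P$ and $Q$ are invertible, and they determine
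\[
f=a=P^{-1},\qquad e=P,\qquad s''=(P/Q)^{\eta}.
\]
Doing this for every pair, we obtain an isomorphism of schemes
\[
X(D')\cong X(D)\times\A^{2m}.
\]
Since $s''=ss'$ for each pair, it identifies the monodromy of $K$ with the product of the four monodromies of $L_w$.

Now $X(D')$ is stably isomorphic to $X(K)$, and $X(D)$ is stably isomorphic to $X(L)$, with the monodromies inverted according to $w$. Together with Lemma~\ref{lem:bundle}, this gives a smooth morphism
\[
X(K)\times\A^i\times\G^j\longrightarrow Y
\]
of constant relative dimension, under which $t$ corresponds to $\prod_n T_{nn}^{w_n}$. Let $\pi$ be its restriction to $X(K)\times\{0\}\times\{1\}$. Then (1) holds. Part (2) holds because taking a product with $\A^i\times\G^j$, and applying a smooth morphism of constant relative dimension, each change the dimensions of all tangent spaces by a constant.
\end{proof}

\section{Applications}

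\subsection{Fillings from the non-crossing matchings}

Call a perfect matching \emph{oriented} for $w$ if $w_i\ne w_j$ whenever it matches $i$ with $j$.

\begin{proposition}\label{prop:fillings}
Let $K$ be a banded sum of $L_w$ with $m$ bands, and let $\phi$ be $\{12|34\}$ or $\{14|23\}$. Then $K$ has a filling $F_\phi$ of Euler characteristic $-m$, which is orientable if and only if $\phi$ is oriented for $w$.
\end{proposition}

\begin{proof}
In a standard neighborhood $J^1(S^1)$ of $U$, the front of $L$ consists of four horizontal circles. For $\phi=\{12|34\}$, pinch the first two circles together and the last two together. For $\phi=\{14|23\}$, pinch the middle two, and then pinch the outer two in the gap that has opened. In both cases the result is a pair of standard eyes with disjoint fronts. They can be shrunk inside $J^1(S^1)$ to a split union of two standard unknots. Hence $L$ is filled by two annuli, whose boundaries are the pairs of copies matched by $\phi$.

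Next, pinch the strands $p_1,p_2$ just to the left of a tangle $Z$. This restores the cusp $c$. It also leaves a finger attached to $q_1,q_2$, which retracts along the three-cusped arc to the cusp $c'$. So there is a cobordism from $L_w$ to $K$ with $m$ one-handles, all compatible with the orientations. Let $F_\phi$ be its union with the two annuli.

The cobordism is connected and orientable, and its orientations induce $\pm w$ on $L$. An orientation extends over an annulus exactly when the two boundary circles are oriented in opposite directions along $U$. This is the stated condition.
\end{proof}

\subsection{The crossing matching}

\begin{theorem}\label{thm:criterion}
A banded sum $K$ of $L_w$ has a non-orientable filling if and only if the signs in $w$ do not alternate.
\end{theorem}

\begin{proof}
If the signs do not alternate, then $w_i=w_{i+1}$ for some $i$. One of the two non-crossing matchings contains $\{i,i+1\}$, and it gives a non-orientable filling by Proposition~\ref{prop:fillings}.

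Now let the signs alternate. After reversing the orientation of $K$ if necessary, we have $w=(+,-,+,-)$. By Proposition~\ref{prop:model}(1) and Lemma~\ref{lem:diagonal},
\begin{equation}\label{eq:t}
t=\frac{T_{11}T_{33}}{T_{22}T_{44}}=
\begin{cases}
1&\text{over }Y_{12|34}\cup Y_{14|23},\\
(\lambda/\mu)^2&\text{over }Y_{13|24},
\end{cases}
\end{equation}
where $\lambda=T_{11}$ and $\mu=T_{22}$.

Suppose that $K$ has a non-orientable filling. Take the family $\epsilon_\chi$ of Corollary~\ref{cor:obstruction}, and put $y_\chi=\pi(\epsilon_\chi)$. The set of $\chi$ with $t(\epsilon_\chi)\ne1$ is open and non-empty, hence dense in $\bT$. For such $\chi$, equation \eqref{eq:t} shows that $y_\chi\in Y_{13|24}$. Since $Y_{13|24}$ is closed, it contains $y_\chi$ for every $\chi\in\bT$.

Choose $\chi_0$ and $\chi_1$ with $t(\epsilon_{\chi_0})=1$ and $t(\epsilon_{\chi_1})\ne1$. At $y_{\chi_1}$ we have $\lambda\ne\mu$. At $y_{\chi_0}$ we have $\lambda^2=\mu^2$, and therefore $\lambda=\mu$, since the characteristic is two. By Lemma~\ref{lem:jump} and Proposition~\ref{prop:model}(2),
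\[
\dim T_{\epsilon_{\chi_0}}X(K)-\dim T_{\epsilon_{\chi_1}}X(K)=12-10=2 .
\]
This contradicts Corollary~\ref{cor:obstruction}(2).
\end{proof}

\subsection{Knots with the same classical invariants}

It remains to find smoothly isotopic banded sums for two different words. The proof of the next statement is deferred to Section~5.

\begin{theorem}[Realization theorem]\label{thm:realization}
Let $w$ and $w'$ contain the same number of plus signs, and let $m\ge3$ be odd. Then $L_w$ and $L_{w'}$ have banded sums with $m$ bands that are smoothly isotopic as oriented knots.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $g\ge2$ there are smoothly isotopic Legendrian knots $K^+$ and $K^-$ with the following properties.
\begin{enumerate}
\item Both have $\tb=2g-1$, rotation number zero, and an orientable filling of genus $g$.
\item $K^+$ has a non-orientable filling with $2g$ crosscaps.
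\item $K^-$ has no non-orientable filling.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:realization} with $m=2g-1$ to obtain banded sums $K^+$ of $L_{++--}$ and $K^-$ of $L_{+-+-}$. The matching $\{14|23\}$ is oriented for both words. By Proposition~\ref{prop:fillings}, both knots have orientable fillings of Euler characteristic $1-2g$. Chantraine's theorem \cite{Cha} then gives the values of the classical invariants, which proves (1). The matching $\{12|34\}$ is not oriented for $(+,+,-,-)$, which proves (2). Part (3) is Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}
There is no exact Lagrangian cobordism, orientable or not, from $K^+$ to $K^-$.
\end{corollary}

\begin{proof}
Its concatenation with the non-orientable filling of $K^+$ would be a non-orientable filling of $K^-$.
\end{proof}

\begin{remark}
By \cite{Ru}, the knots $K^+$ and $K^-$ have the same ungraded ruling polynomial and the same oriented ruling polynomial. The non-orientable filling of $K^+$ is decomposable, so the ungraded and oriented polynomials differ \cite{CCRSY}. Thus $K^-$ has a non-oriented ruling, and its knot type is non-orientably fillable. No invariant of the smooth knot type can detect Theorem~\ref{thm:main}(3).
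\end{remark}

Every word with two plus signs has an oriented non-crossing matching. For this reason, reordering the four strands cannot remove all orientable fillings, and the following question is left open.

\begin{question}
Are there two Legendrian knots with the same classical invariants such that exactly one of them has an orientable exact Lagrangian filling?
\end{question}

\section{Proof of the realization theorem}

By a \emph{band} for an oriented link we mean a smoothly embedded rectangle that meets the link in two opposite sides, in such a way that surgery along it respects the orientation. Two bands with the same core arc differ by an integer number of full twists. For a band $b$, let $b(n)$ be the band whose framing is smaller by $n$ full twists.

\begin{lemma}\label{lem:bands}
Let $b_1,\dots,b_m$ be disjoint bands for an oriented Legendrian link $\Lambda$, and suppose that surgery along them gives a knot. For every sufficiently large $n$, the knot obtained by surgery along $b_1(n),\dots,b_m(n)$ is smoothly isotopic to a banded sum of $\Lambda$ with $m$ bands.
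\end{lemma}

\begin{proof}
A Legendrian Reidemeister~I move creates a right cusp, which is oriented upward or downward according to the side on which the loop is made. After such moves, and after sliding the bands along $\Lambda$, we may assume that the core of $b_j$ joins two right cusps $P_j$ and $Q_j$ of opposite orientations.

Isotope the cores so that they leave these cusps tangentially to the right. Then approximate them, relative to their ends, by disjoint Legendrian arcs $\gamma_j$ in the same smooth isotopy classes. The two-copy of $\gamma_j$ bounds a thin band $b_j'$, which joins the upper branches of $P_j$ and $Q_j$ to each other, and likewise the lower branches. This respects the orientation, because the cusps are oppositely oriented. Hence $b_j'=b_j(n_j)$ for some integer $n_j$.

The band $b_j'$ has the contact framing of $\gamma_j$. Adding a zigzag to $\gamma_j$ lowers this framing by one, and so replaces $n_j$ by $n_j+1$. Given $n>\max_j n_j$, we can therefore add at least one zigzag to each $\gamma_j$ and arrange that $b_j'=b_j(n)$ for all $j$.

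Both ends of $\gamma_j$ leave $\Lambda$ to the right, so the front of $\gamma_j$ has a right cusp. Place one of the zigzags next to this cusp, so that the three cusps form a small arc $\delta_j$ shaped like the numeral $3$.

Now push $P_j$ and $Q_j$ along $\gamma_j$ until they reach the two ends of $\delta_j$. This is a Legendrian isotopy of $\Lambda$. It turns $P_j$ and $Q_j$ into vertically adjacent right cusps, and it shortens $b_j'$ to the band bounded by the two-copy of $\delta_j$. Surgery along that band inserts the tangle $Z$.

Finally, use Reidemeister~II moves to pull all right cusps of $\Lambda$ to a common $x$-coordinate, moving $P_j$ and $Q_j$ side by side and carrying $\delta_j$ with them. The front becomes simple, with $P_j$ and $Q_j$ consecutive. The surgered knot is then a banded sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
In a framed tubular neighborhood $S^1\times D^2$ of $U$, the link $L$ is the product of $S^1$ with four points. Any permutation of the points is realized by an isotopy of $D^2$. Since $w'$ is a permutation of $w$, there is a smooth ambient isotopy $\Phi$ that carries $L_w$ to $L_{w'}$ as oriented links.

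Choose $m$ bands for $L_w$ whose surgery gives a knot. Three of them join the four components, and the remaining $m-3$ come in pairs that split a component and join it again. Their images under $\Phi$ are bands for $L_{w'}$, and $\Phi(b(n))=\Phi(b)(n)$ for every band $b$ and every $n$.

Take $n$ large enough that Lemma~\ref{lem:bands} applies to both collections of bands. We obtain banded sums of $L_w$ and of $L_{w'}$ that are smoothly isotopic to the surgeries along the bands $b_j(n)$ and $\Phi(b_j(n))$, respectively. The isotopy $\Phi$ carries the first of these surgeries to the second.
\end{proof}

\end{document}
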